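\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\Adeles}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\liea}{\mathfrak a}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liem}{\mathfrak m}
\newcommand{\lien}{\mathfrak n}
\newcommand{\liep}{\mathfrak p}
\newcommand{\lieq}{\mathfrak q}
\newcommand{\lies}{\mathfrak s}
\newcommand{\lieu}{\mathfrak u}
\newcommand{\liez}{\mathfrak z}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\disc}{\mathrm{disc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
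\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\tr}{tr}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Galois Conjugates of Cusp Forms\\on Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $\Aut(\CC)$-conjugate of the finite part of a cohomological cuspidal representation of a unitary, symplectic or odd special orthogonal group is again cuspidal, with the same total multiplicity. The number field and the weight are arbitrary. For odd orthogonal groups over $\QQ$ we obtain Januszewski's conjectures on twists of cusp forms in their original form.

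The main step applies to every reductive group. We express the cohomological discrete spectrum through the cuspidal spectra of the Levi subgroups, and we show that the coefficients are Galois equivariant and see the archimedean component only through its infinitesimal character.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

A motive with complex coefficients can be conjugated by any automorphism $\sigma$ of $\CC$. One therefore expects that $\Aut(\CC)$ permutes the cohomological cuspidal representations of a reductive group. Clozel \cite{Cl} proved this for $\GL(n)$, and algebraicity theorems for special values of $L$-functions are routinely formulated in terms of this action. Januszewski \cite[\S8.4]{Ja} conjectured for every reductive group that twisting by $\sigma$ preserves cuspidality and cuspidal multiplicities, for all $\sigma$ fixing the field of definition of a maximal compact subgroup.

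For regular weights, cuspidal cohomology is a rational subspace of Betti cohomology \cite{LS}, so conjugates of finite parts are cuspidal. For singular weights, which include trivial coefficients, weighted cohomology only shows that they occur in the {\em discrete} spectrum \cite{NR,CKT}. Hecke operators cannot close this gap, because one finite part may be both cuspidal and residual. This happens already for Saito--Kurokawa representations of $\SO(5)$ over a real quadratic field \cite{PS}. In this paper we close the gap for three of the four families of classical groups.

\addcontentsline{toc}{subsection}{Results for classical groups}
\subsection*{Results for classical groups}

Let $E$ be an irreducible algebraic representation of a reductive group $G$, and let $\pi_f$ be an irreducible representation of $G(\Adeles_f)$. For $\bullet\in\{\cusp,\disc\}$ we write $m_\bullet$ for the multiplicity in the cuspidal or discrete spectrum, and we set
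$$
n_\bullet^E(\pi_f)\;:=\;\sum_{\pi_\infty}m_\bullet(\pi_\infty\otimes\pi_f),
$$
where $\pi_\infty$ runs through the representations which are cohomological with respect to $E$. Our main result is the following (cf.\ section \ref{sec:applications}).

\begin{introtheorem}\label{thm:A}
Let $F$ be any number field, and let $G$ be one of the following groups over $F$:
\begin{itemize}
\item[(i)] the unitary group of a central simple algebra with an involution of the second kind, relative to any quadratic extension of $F$;
\item[(ii)] the symplectic group $\Sp_{2n}$;
\item[(iii)] the special orthogonal group of any quadratic space of odd dimension.
\end{itemize}
Then for all $E$, all $\pi_f$ and all $\sigma\in\Aut(\CC)$,
$$
n_\cusp^{E^\sigma}(\pi_f^\sigma)\;=\;n_\cusp^{E}(\pi_f).
$$
In particular, if $\pi_f$ is the finite part of a cohomological cuspidal representation, then so is $\pi_f^\sigma$.
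\end{introtheorem}

The sum over $\pi_\infty$ cannot be dropped in general. Hecke observed that $\SL_2(\ZZ/7)$ acts on the holomorphic differentials of $X(7)$ with an irrational character, so for $\SL_2$ conjugation may change the archimedean component. In the following cases it does not.

\begin{introtheorem}\label{thm:B}
Let $G$ be as in {\rm(ii)} or {\rm(iii)}, and assume that $\sigma$ is trivial on the normal closure of $F$. In case {\rm(ii)} assume also that $\sigma$ fixes all roots of unity. Then for every cohomological $\pi_\infty$ and every $\pi_f$,
$$
m_\cusp(\pi_\infty\otimes\pi_f^\sigma)\;=\;m_\cusp(\pi_\infty\otimes\pi_f).
$$
\end{introtheorem}

For odd orthogonal groups over $\QQ$ there is no condition on $\sigma$, and Theorem \ref{thm:B} proves both conjectures of \cite[\S8.4]{Ja} as they stand (cf.\ Remark \ref{rmk:conjecture}).

\addcontentsline{toc}{subsection}{Results for reductive groups}
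\subsection*{Results for reductive groups}

Now let $G$ be any connected reductive group over $\QQ$. A {\em datum} for $E$ is a pair $(M,\tau)$, consisting of a Levi subgroup and a discrete automorphic representation of $M(\Adeles)$, such that the representations induced from $\tau_\infty$ have the infinitesimal character of $E^\vee$. We write $J(\tau_\infty)$ for their Langlands constituent. The {\em type} of the datum is the triple $t=(M,\gamma,\tau_f)$, where $\gamma$ is the infinitesimal character of $\tau_\infty$. The group $\Aut(\CC)$ acts on types. We prove (cf.\ Theorem \ref{thm:transition}):

\begin{introtheorem}\label{thm:C}
One can attach to each type $t$ a semisimple admissible $G(\Adeles_f)$-module $D(t)$ with the following properties.
\begin{itemize}
\item[(a)] The discrete spectrum of $G$ of weight $E$ is isomorphic to
$$
\bigoplus_{(M,\tau)}m_\cusp(\tau)\cdot J(\tau_\infty)\otimes D(t),
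$$
where $(M,\tau)$ runs through the conjugacy classes of data and $t$ is the type of $(M,\tau)$.
\item[(b)] $D(t^\sigma)\cong D(t)^\sigma$ for every $\sigma\in\Aut(\CC)$.
\end{itemize}
\end{introtheorem}

Hence $n_\cusp$ is Galois invariant as soon as $n_\disc$ is Galois invariant for all Levi subgroups. We do not prove the latter for even orthogonal, spin or exceptional groups in general. Nor do we claim that cuspidal cohomology is a rational {\em subspace} of Betti cohomology: our results concern isomorphism classes and multiplicities.

\addcontentsline{toc}{subsection}{Methods of proof and outline of the paper}
\subsection*{Methods of proof and outline of the paper}

The dimension of the cohomology of $J(\tau_\infty)$ is not determined by that of $\tau_\infty$. For this reason we count representations rather than cohomology classes.

Section \ref{sec:standard} collects the archimedean input. In section \ref{sec:residual} we show that, at regular integral infinitesimal character, the residual spectrum is generated by simple poles in rank one, and that residues are adjoint to constant terms. No $L$-functions are used, and the inducing data need be neither generic nor tempered. In section \ref{sec:rationality} we define $D(t)$ by intertwining operators at the finite places, and recover it from the restriction to the Borel--Serre boundary in lowest degree.

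It remains to count the discrete spectrum. For unitary groups we do this topologically in section \ref{sec:unitary}: the number of representations can be read off from the action of the Chern classes of the real places. For the other groups we use Arthur's stable multiplicity formula in section \ref{sec:orthogonal}. This is the only place where the trace formula enters. The results on which \cite{Ar} was conditional are supplied by the preprints \cite{AGIKMS,HD}.

\addcontentsline{toc}{subsection}{Related work}
\subsection*{Related work}

For $\GL(n)$, Franke \cite[Theorem 20]{Fr} extended Clozel's theorem to the decomposition along parabolic subgroups. For Hermitian groups, conjugates of discrete series and their non-degenerate limits were studied by Blasius, Harris and Ramakrishnan \cite{BHR}.

Closest to our work are the papers of Clozel and Kret \cite{CK} and of Clozel, Kret and Ta\"ibi \cite{CKT}. They show that certain residual representations of classical groups remain residual under conjugation, and deduce the Galois invariance of central zeros of $L$-functions. The idea of combining a rational structure on the discrete spectrum with the restriction to the boundary in lowest degree is taken from \cite{CK}. It rests on a theorem of Rohlfs and Speh \cite{RS}. For classical groups, M\oe glin \cite{Mo} described poles and residues of Eisenstein series by means of Arthur parameters. Proposition \ref{prop:rankone} is a less explicit counterpart for all groups.

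The regularization in section \ref{sec:adjunction} follows Jacquet, Lapid and Rogawski \cite{JLR}. Rationality of Chern classes was exploited for unitary Shimura varieties in \cite{BMM}, and the Lie algebra in section \ref{sec:unitary} is in the spirit of Looijenga and Lunts \cite{LL}.

\addcontentsline{toc}{section}{Notation and Conventions}
\section*{Notation and Conventions}

Groups over number fields are regarded as groups over $\QQ$ by restriction of scalars. We fix a minimal Levi subgroup of $G$ and a Cartan involution $\theta$ preserving it, with fixed group $K$ and Cartan decomposition $\lieg=\mathfrak k+\liep$. Levi subgroups $M$ are defined over $\QQ$ and contain the fixed one, and $\cP(M)$ is the set of parabolic subgroups $P=MN_P$. We write $A_M$ for the identity component of the real points of the split center of $M$, and $\liea_M$ for the intersection of its Lie algebra with $[\lieg,\lieg]$. Weights are paired by the Killing form on $[\lieg,\lieg]$, and their central components are ignored in all formulas. We write $I_P$ for normalized induction and $\mathcal M_{P'|P}(s)$ for the standard intertwining operators.

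Representations of $G(\RR)$ are $(\lieg,K)$-modules. The words {\em unitary}, {\em square integrable} and {\em tempered} are understood up to a twist by a positive automorphic character. In sections \ref{sec:standard} and \ref{sec:residual} we tacitly twist so that $A_G$ acts trivially.

Let $\liez\subseteq Z(\lieg)$ be the annihilator of $E^\vee$. Then $\cA_E$ is the space of automorphic forms killed by a power of $\liez$ on which $A_G$ acts as on $E^\vee$, and $\cA^2_E$ is the subspace of square integrable forms. We abbreviate
$$
H^\bullet(V)\;:=\;H^\bullet(\lieg,K^0A_G;V\otimes E).
$$
An irreducible unitary $V$ with the infinitesimal character of $E^\vee$ has $H^\bullet(V)\neq0$ by \cite{SR,VZ}. We denote the lowest degree of its cohomology by $q(V)$.

\section{Standard Modules with Regular Infinitesimal Character}\label{sec:standard}

All infinitesimal characters in this section are conjugate under $G$ to that of $E^\vee$. In particular they are regular and integral.

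\subsection{Intertwining operators}

A {\em parameter} consists of a $\theta$-stable Cartan subgroup $H=TA$ of $G(\RR)$ and a relative discrete series representation $\delta$ of the centralizer $M_H$ of $A$. Let $\gamma\in\mathfrak h^*$ represent the infinitesimal character of $\delta$. We call $\nu=\frac12(\gamma-\theta\gamma)$ the {\em exponent}. For a real parabolic subgroup $B$ with Levi factor $M_H$ we put $I_B=I_B(\delta)$.

We recall the Langlands classification (\cite[IV.4]{BW}, \cite[\S6.6]{Vo}). The modules $I_B$ all have the same composition factors. One of them, the Langlands constituent $J$, occurs once, and the others belong to parameters with shorter exponents. If $\nu$ is dominant for $B$, then $J$ is the unique irreducible quotient of $I_B$ and the unique irreducible submodule of $I_{\bar B}$. Every irreducible module arises from a unique conjugacy class of parameters. Passing to the Hermitian dual replaces $\gamma$ by $\theta\gamma$.

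We consider the set of roots
$$
S\;:=\;\{\beta\in\Delta(\lieg,\mathfrak h)\mid\langle\gamma,\beta\rangle>0>\langle\theta\gamma,\beta\rangle\}.
$$
The exponent $\nu$ is positive on $S$. We call a parabolic subgroup containing $M_H$ {\em positive} if its Lie algebra contains the root spaces of $S$, and {\em negative} if it contains those of $-S$.

\begin{lemma}\label{lem:intertwining}
Assume that no root of $S$ is negative for $B$ and positive for $B'$. Then $\mathcal M_{B'|B}(s)$ is holomorphic at $s=0$, and its value is non-zero on the subquotient $J$. If $\lien_B$ and $\lien_{B'}$ contain the same roots of $S$, this value is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $B$ and $B'$ are adjacent. Let $\alpha$ be the restricted root which separates them and is positive for $B$.

Suppose first that no root of $S$ restricts to a multiple of $\alpha$. Then the rank one induced module is irreducible by \cite[Theorem 1.1]{SV}. There is no real root over $\alpha$. Hence the Plancherel density $\mu_\alpha(s)$ is a constant multiple of the product of the $\langle\gamma+s,\beta\rangle$ over the roots $\beta$ restricting to positive multiples of $\alpha$ \cite{HC}. It is finite and non-zero at $0$, and $\mathcal M_{B|B'}\mathcal M_{B'|B}=\mu_\alpha^{-1}$. If $\langle\nu,\alpha\rangle\neq0$, one of the two operators converges at $0$ and is invertible by irreducibility. If $\langle\nu,\alpha\rangle=0$, they are adjoint on the imaginary axis. In either case both are holomorphic and invertible at $0$.

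In the remaining case the hypothesis gives $\langle\nu,\alpha\rangle>0$, so that the operator converges. It is a factor of the long operator from a chamber containing $\nu$ in its closure to the opposite chamber. The latter has image $J$.
\end{proof}

\subsection{Unitary modules}

Assume that $J$ is unitary. By \cite{SR} and \cite[Theorem 6.16]{VZ} there is a $\theta$-stable parabolic subalgebra $\lieq=\mathfrak l+\lieu$ with the following properties. The restriction of $J$ to $(\lieg,K^0)$ is a sum of conjugates of a module $A_\lieq$. The group $H$ is maximally split in $L$. We have $\gamma=\mu+\rho_L$, where $\mu=\theta\mu$ is orthogonal to the roots of $L$, and $\rho_L$ belongs to an Iwasawa positive system. Finally, $\gamma$ is positive on $\lieu$. Thus $S$ is the set of non-imaginary positive roots of $L$, and
\begin{equation}\label{eq:unitary}
\nu=\frac12\sum_{\beta\in S}\beta,\qquad
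q(J)=\dim\lieu\cap\liep=\frac12\left(\dim\liep-\dim A-|S|\right).
\end{equation}

\begin{lemma}\label{lem:bottom}
If $J$ is unitary and a submodule of $I_B$, then $H^{q(J)}(J)\to H^{q(J)}(I_B)$ is injective and $B$ is negative.
\end{lemma}

\begin{proof}
In the Grothendieck group of $(\lieg,K^0)$-modules, $I_B$ is a sum of conjugates of a module which is cohomologically induced, in the good range, from a principal series of $L$ (\cite[Theorem 6.6.15]{Vo} and induction in stages). So every composition factor is cohomologically induced from a conjugate of $\lieq$. By \cite[Corollary 6.3.4]{Vo} it has no cohomology below the degree $\dim\lieu\cap\liep$. This gives the injectivity.

By \cite[III.3.3]{BW} the cohomology of $I_B$ vanishes below the degree
$$
\tfrac12\left(\dim\liem_H\cap\liep-\dim A\right)+\ell_B,
$$
where $\ell_B$ is the number of roots of $\lien_B$ which are positive on $\gamma$. The involution $-\theta$ permutes the roots of $\lien_B$, and outside $\pm S$ it reverses the sign of $\langle\gamma,\beta\rangle$. Therefore
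$$
\ell_B=\tfrac12\left(\dim\lien_B-|S|\right)+|S\cap\Delta(\lien_B)|.
$$
By \eqref{eq:unitary} the degree in question is $q(J)+|S\cap\Delta(\lien_B)|$. Hence $B$ is negative.
\end{proof}

Now let $M$ be a Levi subgroup and $\tau$ an irreducible representation of $M(\RR)$. Its parameter is also a parameter for $G$, and we denote the corresponding Langlands constituent by $J(\tau)$. We write $S^M$ for the set of roots of $M$ in $S$, and $\lambda_M$ for the orthogonal projection of $\gamma$, or equivalently of $\nu$, to $\liea_M$.

\begin{proposition}\label{prop:induced}
Assume that $\tau$ is unitary, and let $P\in\cP(M)$.
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{eq:U}
\nu-\lambda_M=\frac12\sum_{\beta\in S^M}\beta,
\end{equation}
\begin{equation}\label{eq:S}
S\setminus S^M=\{\beta\mid\langle\gamma,\beta\rangle>0>\langle\gamma-2\lambda_M,\beta\rangle\}.
\end{equation}
In particular $\lambda_M$ is positive on $S\setminus S^M$.
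\item[(b)] If $P$ is positive (resp.\ negative), then $J(\tau)$ is the unique irreducible quotient (resp.\ submodule) of $I_P(\tau)$. Lemma \ref{lem:intertwining} holds for the operators $\mathcal M_{P'|P}$ on $I_P(\tau)$.
\item[(c)] If $J(\tau)$ is unitary and a submodule of $I_P(\tau)$, then $P$ is negative, and the embedding is injective on cohomology in degree
$$
q(J(\tau))=q(\tau)+\ell,\qquad\ell:=\tfrac12\left(\dim\lien_P-|S\setminus S^M|\right).
$$
\end{itemize}
\end{proposition}

\begin{proof}
Equation \eqref{eq:U} is \eqref{eq:unitary} for $M$. Write $\gamma=\mu+\lambda_M+\rho_L$ with $L\subseteq M(\RR)$ as above. Then $\theta\gamma=w(\gamma-2\lambda_M)$ for some $w$ in the Weyl group $W_L$. The weight $\gamma-2\lambda_M$ is therefore regular and integral, and it takes the value $1$ on the simple coroots of $L$. So these are simple for the positive system of $\lieg$ which it defines, and $W_L$ preserves its sign on every root outside $L$. This proves \eqref{eq:S}.

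The module $\tau$ is a quotient of a standard module of $M$ with positive parabolic subgroup, and a submodule of one with negative parabolic subgroup. Hence (b) and (c) follow from the two lemmas by induction in stages.
\end{proof}

\section{The Residual Spectrum}\label{sec:residual}

\subsection{Constant terms}

By \cite[Theorem 1.4]{FS} the space $\cA_E$ is the direct sum of subspaces $\cA_\chi$, indexed by the conjugacy classes of cuspidal data $\chi=(M_0,\tau_0)$. The space $\cA_\chi$ consists of the forms whose cuspidal components belong to conjugates of $\chi$. It is spanned by the Taylor coefficients at $s=0$ of the functions $p(s)\Eis(\phi,s)$, where $\phi$ is induced from the $\tau_0$-isotypic cusp forms and the polynomial $p$ clears the poles. We put $\cA^2_\chi=\cA_\chi\cap\cA_E^2$.

Fix $\chi$. Let $\gamma$, $\nu$ and $S$ belong to the parameter of $\tau_{0,\infty}$. For $M\supseteq M_0$ let $J^M$ be its Langlands constituent on $M$, and put $J=J^G$. We write $\cA_\chi(M)$ and $\cA^2_\chi(M)$ for the analogous spaces on $M$.

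Since $\gamma$ is regular, the stabilizer of $\chi$ is $M_0(\QQ)$. For the same reason $Z(\lieg)$ has dense image in the ring of formal functions on $\gamma+\liea_{M,\CC}$ at $\gamma$. A non-zero formal function acts surjectively on the space of derivatives at $\gamma$, and therefore
\begin{equation}\label{eq:divisible}
\liez\cdot\cA_\chi=\cA_\chi\qquad\text{if }M_0\neq G.
\end{equation}

A parabolic subgroup $Q\supseteq M_0$, with Levi factor $M_Q\supseteq M_0$, corresponds to a closed cone $C_Q\subseteq\liea_{M_Q}\subseteq\liea_{M_0}$. For $\varphi\in\cA_\chi$ let $\varphi^Q$ be the component of the normalized constant term along $Q$ on which $Z(\liem_Q)$ acts with generalized character $\gamma$. Its values lie in $\cA_\chi(M_Q)$, up to polynomial factors on $\liea_{M_Q}$. These factors are absent if $\liez\varphi=0$. Every non-zero $Z(\liem)$-component of a constant term of $\varphi$ is conjugate to exactly one $\varphi^Q$, and $\varphi$ is determined by the $\varphi^Q$ with $Q\in\cP(M_0)$. Consequently
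$$
\Sigma(\varphi)\;:=\;\bigcup_{\varphi^Q\neq0}C_Q
$$
is a union of closed chambers. By Langlands' criterion \cite[I.4.11]{MW}, $\varphi$ is square integrable if and only if $\nu$ is negative on $\Sigma(\varphi)\setminus\{0\}$. It is tempered if $\nu\leq0$ on $\Sigma(\varphi)$. On a Levi subgroup $M$ the same criteria apply to $\nu-\lambda_M$, modulo $\liea_M$.

\begin{lemma}\label{lem:nearest}
For every non-zero $\varphi\in\cA_\chi$ there is a $Q$ such that $\lambda_{M_Q}\in C_Q$ and $\varphi^Q$ is non-zero with square integrable values.
\end{lemma}

\begin{proof}
Let $\lambda$ be a point of $\Sigma(\varphi)$ nearest to $\nu$. Then $\nu-\lambda$ is orthogonal to $\lambda$, and it is non-positive on every chamber of $\Sigma(\varphi)$ containing $\lambda$. Choose $C_Q\subseteq\Sigma(\varphi)$ maximal among the cones which contain $\lambda$ and on which $\nu-\lambda$ vanishes. Then $\lambda=\lambda_{M_Q}$. If $C\subseteq\Sigma(\varphi)$ is a chamber containing $C_Q$, the zero set of $\nu-\lambda$ in $C$ is a face, and hence equals $C_Q$. This is Langlands' criterion for $\varphi^Q$.
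\end{proof}

\subsection{Residues in rank one}

Let $M\supseteq M_0$ be a maximal proper Levi subgroup with $\lambda_M\neq0$, and choose $P\in\cP(M)$ with $\lambda_M\in C_P$. For $\phi\in I_P(\cA^2_\chi(M))$ we expand the Eisenstein series of the twist of $\phi$ by $s\lambda_M$ as
$$
\Eis(\phi,s)=\sum_k\Eis_k(\phi)s^k,\qquad R_P\phi:=\Eis_{-1}(\phi).
$$

\begin{proposition}\label{prop:rankone}
\begin{itemize}
\item[(a)] The $(\lieg,K)$-module $\cA^2_\chi$ is $J$-isotypic.
\item[(b)] The series $\Eis(\phi,s)$ has at most a simple pole at $s=0$, and $R_P\phi\in\cA^2_\chi$.
\item[(c)] If $M_0\neq G$, the residues $R_P\phi$, for all $M$ and $\phi$, span $\cA^2_\chi$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue by induction on $\dim G$ and may assume $M_0\neq G$. Then Proposition \ref{prop:induced} applies to $J^{M'}$ for every proper Levi subgroup $M'$ with $\cA^2_\chi(M')\neq0$.

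We begin with (b). Let $M_0\subseteq M'\subseteq M$ and $Q\in\cP(M')$. The constant term of $\Eis(\phi,s)$ along $Q$ is a sum over double cosets of Weyl groups \cite[II.1.7]{MW}. As $\gamma$ is regular, only the trivial double coset contributes an infinitesimal character near $\gamma$. Hence
\begin{equation}\label{eq:constantterm}
\Eis(\phi,s)^Q=\mathcal M_{Q|(Q\cap M)N_P}(s)\,\phi^{Q\cap M}.
\end{equation}
Taking $M'=M_0$, we see that every Laurent coefficient $\varphi$ satisfies
\begin{equation}\label{eq:halfspace}
\nu-\lambda_M<0\quad\text{on}\quad\Sigma(\varphi)\setminus\liea_M.
\end{equation}

Suppose that $\varphi=\Eis_k(\phi)\neq0$ with $k<0$. Then $\varphi^P=0$. Choose $Q$ as in Lemma \ref{lem:nearest}, put $M'=M_Q$, and assume $Q\neq G$. By \eqref{eq:halfspace} and \eqref{eq:U},
$$
0\;\geq\;\langle\nu-\lambda_M,\lambda_{M'}\rangle=\frac12\sum_{\beta\in S^M}\langle\beta,\lambda_{M'}\rangle.
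$$
A summand is zero if $\beta\in S^{M'}$ and positive otherwise. So $S^M\subseteq S^{M'}$, and $\nu-\lambda_M$ vanishes on $C_Q$. By \eqref{eq:halfspace} this forces $M'=M$, and then $Q=P$, a contradiction. Thus $\varphi$ is square integrable, and $\liez\varphi=0$.

Choose $z\in\liez$ whose eigenvalue on $\Eis(\phi,s)$ vanishes to first order. If the pole had order $k\geq2$, then $z\Eis_{1-k}(\phi)$ would be a non-zero multiple of $\Eis_{-k}(\phi)$. This proves (b).

For (c) we use \cite[Theorem 14]{Fr}. The groupoids occurring there have no automorphisms, because $\gamma$ is regular. So $\cA_\chi$ has a finite filtration which begins with $\cA^2_\chi$ and whose other quotients are of the form
\begin{equation}\label{eq:franke}
I_{P'}\left(\cA^2_\chi(M')\otimes \mathrm{Sym}(\liea_{M',\CC})\right),\qquad M'\neq G,\quad\lambda_{M'}\in C_{P'}.
\end{equation}
These are realized by the main values of derivatives of Eisenstein series. The tempered forms are the direct sum of $\cA^2_\chi$ and the terms with $\lambda_{M'}=0$.

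Let $p$ be a linear form on $\cA^2_\chi$ which kills all residues. We extend it step by step to a $Z(\lieg)$-linear map $\cA_\chi\to Z(\lieg)/\liez=\CC$.

If $\dim\liea_{M'}=1$, we extend $p$ by zero on the coefficients $\Eis_k$ with $k\geq0$. This is $Z(\lieg)$-linear, because the polar coefficients are killed by $p$ (there are none if $\lambda_{M'}=0$).

If $\dim\liea_{M'}\geq2$, let $V$ be the module \eqref{eq:franke}. There are $x,y\in\liez$ such that $x$ is surjective on $V$ and $y$ is surjective on $\ker x$. Then $\Hom_{Z(\lieg)}(\ker x,\CC)=0$, so $x$ acts injectively on $\Ext^1_{Z(\lieg)}(V,\CC)$. It also acts as zero. Hence this group vanishes, and $p$ extends.

By \eqref{eq:divisible} the extension is zero. Therefore $p=0$, which proves (c). Finally, $\cA^2_\chi$ is a semisimple quotient of a sum of modules $I_P(J^M)$ with $P$ positive, and (a) follows from Proposition \ref{prop:induced} (b).
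\end{proof}

\begin{corollary}\label{cor:constantterms}
Let $\psi\in\cA^2_\chi$, $M\supseteq M_0$ and $Q\in\cP(M)$, and assume $\psi^Q\neq0$.
\begin{itemize}
\item[(a)] $Q$ is negative, and the values of $\psi^Q$ generate a $J^M$-isotypic module.
\item[(b)] If $M$ satisfies \eqref{eq:U}, these values are tempered. If in addition
\begin{equation}\label{eq:D}
\liea_{M_0}\cap(S^M)^\perp=\liea_M,
\end{equation}
they are square integrable.
\end{itemize}
Conditions \eqref{eq:U} and \eqref{eq:D} hold for every $M$ with $\cA^2_\chi(M)\neq0$.
\end{corollary}

\begin{proof}
Let $Q_0\in\cP(M_0)$ satisfy $\psi^{Q_0}\neq0$. Then $J$ embeds into $I_{Q_0}(\tau_{0,\infty})$. By Proposition \ref{prop:induced}, $Q_0$ is negative and $J$ is the socle. If $Q_0\subseteq Q$, the socle lies in $I_Q(J^M)$. This proves (a). It also shows that every root of $S$ is non-positive on $\Sigma(\psi)$, which gives (b).

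Now let $\cA^2_\chi(M)\neq0$. Then \eqref{eq:U} holds because $J^M$ is unitary. If $M\neq M_0$, Proposition \ref{prop:rankone} (c) provides a maximal $M'\subset M$ with $\cA^2_\chi(M')\neq0$ and $\lambda_{M'}\neq\lambda_M$. Then $S^{M'}\neq S^M$ by \eqref{eq:U}, and \eqref{eq:D} follows by induction.
\end{proof}

\subsection{An adjunction formula}\label{sec:adjunction}

For a Levi subgroup $M$ and an infinitesimal character $\gamma$ of $M$, let $\cA^2_\gamma(M)$ be the corresponding space of square integrable forms. We write $\gamma^h$ for the Hermitian dual of $\gamma$. If $\cA^2_\gamma(M)\neq0$, then $\gamma^h=\gamma-2\lambda_M$.

For $Q\in\cP(M)$ we define the {\em discrete constant term}
$$
C_Q^\gamma:\quad\cA^2_E\;\to\;I_Q(\cA^2_\gamma(M))
$$
on each summand $\cA^2_\chi$ as follows. If $\chi$ has a representative in $M$ with infinitesimal character $\gamma$ and with $\cA^2_\chi(M)\neq0$, we put $C^\gamma_Q\psi=\psi^Q$. This is allowed by Corollary \ref{cor:constantterms}. Otherwise we put $C^\gamma_Q\psi=0$.

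\begin{proposition}\label{prop:adjunction}
Let $M$ and $P$ be as in Proposition \ref{prop:rankone}. There is a constant $\kappa\neq0$ such that for all $\phi\in I_P(\cA^2_\gamma(M))$ and $\psi\in\cA_E^2$,
$$
\langle R_P\phi,\psi\rangle=\kappa\,\langle\phi,C_P^{\gamma^h}\psi\rangle.
$$
\end{proposition}

\begin{proof}
Write $C=C_P^{\gamma^h}$. We may assume that $\phi\in I_P(\cA^2_\chi(M))$ and $\psi\in\cA^2_{\chi'}$. Both sides are invariant pairings, so they vanish unless $\cA^2_{\chi'}$ is non-zero and $J$-isotypic. We assume this, and we choose a minimal parabolic subgroup inside $P$.

{\em Truncation.} Let $\Lambda^T$ be Arthur's truncation operator and $\mathbf K$ a good maximal compact subgroup of $G(\Adeles)$. The combinatorial identity of \cite[\S2]{Ar81} gives, for automorphic forms $\varphi,\psi$, for $g\in G(\RR)$ and for sufficiently regular $T$,
\begin{multline}\label{eq:truncation}
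\langle\Lambda^T(g\varphi),g\psi\rangle=\sum_{Q}\int_{\mathbf K}\int_{\liea_{M_Q}}\Gamma'_Q\left(X-T,-H_Q(kg^{-1})\right)\\
\cdot\left\langle\Lambda^{T,Q}\varphi_Q(e^X\cdot k),\psi_Q(e^X\cdot k)\right\rangle_{M_Q}dX\,dk.
\end{multline}
Here $Q$ runs through the standard parabolic subgroups, and $\varphi_Q,\psi_Q$ are the normalized constant terms. The function $\Gamma'_Q(\cdot,Y)$ has compact support, and for maximal $Q$ its integral is a non-zero linear function of $Y$.

The same formula, with a constant $T'$ in place of $-H_Q(kg^{-1})$, computes $\langle\Lambda^{T+T'}\varphi,\psi\rangle$. Hence $\langle\Lambda^T\varphi,\psi\rangle$ is an exponential polynomial in $T$. Let $\langle\varphi,\psi\rangle^*$ be its purely polynomial part. For square integrable forms this is the inner product.

We take polynomial parts in \eqref{eq:truncation} and decompose the constant terms under $Z(\liem_Q)$. A pair of components contributes only if their central exponents are opposite and their pairing $\langle\cdot,\cdot\rangle^*$ on $M_Q$ is non-zero.

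{\em Linked components.} Let $\varphi$ run through the module spanned by all $\Eis_0(\phi)$ and $R_P\phi$, and let $\psi$ run through $\cA^2_{\chi'}$. Call two components along $Q\neq G$ {\em linked} if the $(\liem_Q,K\cap M_Q)$-modules of their values have irreducible subquotients which are Hermitian dual to each other. We claim that this can happen only for $\varphi^P$ and the $\gamma^h$-component $\psi'$ of $\psi_P$.

Indeed, by Corollary \ref{cor:constantterms} the component of $\psi$ is isotypic, its exponent has length $|\nu|$, and $Q$ is negative for it. Hence $Q$ is positive for its Hermitian dual. After conjugation the component of $\varphi$ is $\varphi^Q$. Its subquotients are composition factors of the standard module of $J^{M_Q}$, and only $J^{M_Q}$ has an exponent of length $|\nu|$. So $Q$ is positive with respect to $S$. By \eqref{eq:U} we get $\nu-\lambda_M\geq0$ on $C_Q$, and \eqref{eq:halfspace} gives $Q\in\{P,\bar P\}$. As $J$ is unitary and $\lambda_M\neq0$, the set $S\setminus S^M$ is not empty. It lies in $\lien_P$, and so $Q=P$.

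Unlinked pairs do not contribute. To see this, we argue by induction, starting from the minimal $Q$. A pair of components along a smaller parabolic subgroup is unlinked, since that subgroup is not maximal. So \eqref{eq:truncation}, applied to $M_Q$, shows that $\langle\cdot,\cdot\rangle^*$ is an invariant pairing between the values of the two components. If it is non-zero and the central exponents are opposite, the components are linked.

{\em The remaining pair.} For $\varphi=\Eis_0(\phi)$ we have $\varphi^P=\phi$. We claim that
$$
\langle\phi(k),\psi'(k)\rangle^*=\langle\phi(k),C\psi(k)\rangle.
$$
This is clear if $\psi'=C\psi$, or if the pair is unlinked. In the remaining case $\cA^2_{\chi'}(M)=0$, and the values of $\psi'$ generate a unitary $(\liem,K\cap M)$-module. They are tempered by Corollary \ref{cor:constantterms}. A square integrable form and a tempered form have no opposite exponents along a proper parabolic subgroup. So $\langle\cdot,\cdot\rangle^*$ is invariant on such pairs. The tempered part of $\cA_{\chi'}(M)$ is a sum of modules \eqref{eq:franke}, on which the relevant maximal ideal of $Z(\liem)$ acts surjectively. Hence the pairing vanishes, as claimed.

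{\em Conclusion.} Let $I_s$ be the action on the twist of $I_P(\cA^2_\chi(M))$ by $s\lambda_M$, and let $\dot I$ be its derivative at $0$. Then $\dot I(g)\phi(k)=\langle\lambda_M,H_P(kg)\rangle\cdot I_0(g)\phi(k)$. After the usual change of variables on $\mathbf K$, formula \eqref{eq:truncation} becomes
$$
\langle g\Eis_0(\phi),g\psi\rangle^*-\langle\Eis_0(\phi),\psi\rangle^*=\kappa\,\langle\dot I(g)\phi,Cg\psi\rangle,
$$
where $\kappa\neq0$ depends only on $\lambda_M$ and the measures. On the other hand,
$$
g\Eis_0(\phi)=\Eis_0(I_0(g)\phi)+R_P(\dot I(g)\phi).
$$
Together these identities say that
$$
(\phi_0+s\phi_1,\psi)\;\mapsto\;\langle\Eis_0(\phi_0),\psi\rangle^*+\langle R_P\phi_1,\psi\rangle-\kappa\langle\phi_1,C\psi\rangle
$$
is a $\lieg$-invariant pairing for the action $I_s$ modulo $s^2$. Some $z\in\liez$ maps $\phi$ to $s\phi$, and its adjoint kills $\psi$. So the pairing vanishes on $(s\phi,\psi)$, which is the assertion.
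\end{proof}

\section{Galois Equivariance of the Residual Spectrum}\label{sec:rationality}

\subsection{Rational structures in cohomology}\label{sec:cohomology}

Let $H^\bullet(X_G,E)$ be the limit over all levels of the cohomology of the locally symmetric spaces $G(\QQ)\backslash G(\Adeles)/K^0A_GK_f$. It equals $H^\bullet(\cA_E)$ by \cite[Theorem 18]{Fr}. We put $H^\bullet_\disc(G,E)=H^\bullet(\cA^2_E)$, and we denote its image in $H^\bullet(X_G,E)$ by $\bar H^\bullet_\disc(G,E)$.

\begin{theorem}[Nair, Nair--Rai \cite{Na,NR}]\label{thm:nair}
The space $H^\bullet_\disc(G,E)$ is the image of the natural map between the two middle weighted cohomology groups of \cite{GHM}. Consequently each $\sigma\in\Aut(\CC)$ induces a $\sigma$-linear $G(\Adeles_f)$-isomorphism
$$
H^\bullet_\disc(G,E)\;\to\;H^\bullet_\disc(G,E^\sigma),
$$
compatible with the one on $H^\bullet(X_G,E)$.
\end{theorem}

Let $Q\in\cP(M)$. By Kostant's theorem, $H^\bullet(\lien_Q,E)$ is a sum of distinct irreducible modules $E_{Q,\gamma}$, indexed by the infinitesimal characters $\gamma$ of $M$ which induce that of $E^\vee$. If a datum $(M,\tau)$ has infinitesimal character $\gamma$, then $\tau\otimes\delta_Q^{1/2}$ is cohomological with respect to $E_{Q,\gamma}$. The degree $\ell$ of $E_{Q,\gamma}$ is the number of roots of $\lien_Q$ which are positive on $\gamma$. For negative $Q$ it is the number $\ell$ of Proposition \ref{prop:induced}.

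Restriction to the face of the Borel--Serre boundary belonging to $Q$ gives a map
$$
r_Q^\gamma:\quad H^{q+\ell}(X_G,E)\;\to\;\Ind_Q^G\,H^q(X_M,E_{Q,\gamma}).
$$
Here $\Ind$ is unnormalized induction from $\pi_0(Q(\RR))\times Q(\Adeles_f)$ to $\pi_0(G(\RR))\times G(\Adeles_f)$. This map is $\Aut(\CC)$-equivariant, and it is induced by $\varphi\mapsto\varphi^Q$ (cf.\ \cite[Chapters 4 and 6]{HR}).

The next statement is essentially the theorem of Rohlfs and Speh \cite{RS}.

\begin{lemma}\label{lem:injective}
For every $\chi$, the map $H^{q(J)}(\cA^2_\chi)\to H^{q(J)}(X_G,E)$ is injective.
\end{lemma}

\begin{proof}
The map $\psi\mapsto(\psi^Q)_{Q\in\cP(M_0)}$ embeds $\cA^2_\chi$ into the socle of a sum of copies of modules $I_Q(\tau_{0,\infty})$ with $Q$ negative. It is injective on $H^{q(J)}$ by Proposition \ref{prop:induced} (c). In this degree the cohomology of the target is induced from cuspidal cohomology of $M_0$, which injects into the cohomology of $X_{M_0}$.
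\end{proof}

Let $t=(M,\gamma,\tau_f)$ be a type. We define $t^\sigma$ by applying $\sigma$ to the pair $(E_{Q,\gamma},\tau_f\otimes\delta_Q^{1/2})$. This does not depend on $Q$, because $\rho_Q-\rho_{Q'}$ is a rational character of $M$. Let $q(t)$ be the minimum of $q(\tau_\infty)$ over all data of type $t$. By Lemma \ref{lem:injective} it is the lowest degree in which $\tau_f\otimes\delta_Q^{1/2}$ occurs in $\bar H^\bullet_\disc(M,E_{Q,\gamma})$. Theorem \ref{thm:nair} now shows that $t^\sigma$ is again the type of a datum, and that
\begin{equation}\label{eq:qt}
q(t^\sigma)=q(t).
\end{equation}

\subsection{Iterated residues}

By \eqref{eq:S}, the set $S\setminus S^M$ is determined by $(M,\gamma)$, up to the Weyl group of $M$. So the following notions depend only on the type $t=(M,\gamma,\tau_f)$.

\begin{definition}
A {\em flag} for $t$ is a chain $c$ of Levi subgroups
$$
M=M^0\subset M^1\subset\cdots\subset M^r=G,
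$$
each maximal in the next, subject to two conditions:
\begin{itemize}
\item[(F1)] For each $i$, the vector $\lambda_{M^i}-\lambda_{M^{i+1}}$ is non-zero, and it is half the sum of the roots in $S^{M^{i+1}}\setminus S^{M^i}$.
\item[(F2)] The group $P_c\in\cP(M)$ is positive. By definition, its radical contains, for each $i$, the roots of $M^{i+1}$ which are positive on $\lambda_{M^i}$.
\end{itemize}
Let $t^h$ be the twist of $t$ by $-2\lambda_M$. We call $t$ {\em symmetric} if it admits a flag and $t^h$ is conjugate to $t$ under $G(\QQ)$.
\end{definition}

The types $t$ and $t^h$ have the same flags, with $P_c$ replaced by $\bar P_c$. The types $t$ and $t^\sigma$ have the same flags as well, since the Galois action on weights fixes $\liea_M$ and permutes the roots of each rational parabolic subgroup. If a flag exists, then $2\lambda_M$ is a sum of roots, and thus a rational character of $M$. In that case $(t^h)^\sigma=(t^\sigma)^h$. Therefore $\Aut(\CC)$ preserves symmetric types.

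Composing the maps of Proposition \ref{prop:rankone} along a flag, we obtain
$$
R_c:\quad I_{P_c}(\cA^2_\gamma(M))\;\to\;\cA^2_E.
$$
If an iterated residue along an arbitrary chain is non-zero, then the chain is a flag, by Proposition \ref{prop:induced} (a). So for a cuspidal datum $\chi=(M,\tau)$, the space $\cA^2_\chi$ is spanned by the images of the $\tau$-isotypic cusp forms under the maps $R_c$.

In the other direction we put $C_c=C^\gamma_{\bar P_c}$. If \eqref{eq:U} and \eqref{eq:D} hold for $M$, then by (F1) they hold for every $M^i$. Hence $C_c$ is the composite of the discrete constant terms along the flag. Proposition \ref{prop:adjunction} now gives:
\begin{equation}\label{eq:adjoint}
\text{up to a non-zero constant, $C_c$ is adjoint to the map $R_c$ formed for $\gamma^h$.}
\end{equation}

\begin{proposition}\label{prop:independence}
Let $t$ be a type which admits a flag. There is a submodule
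$$
D(t)\;\subseteq\;\bigoplus_cI_{\bar P_c}(\tau_f)
$$
with the following property. For every irreducible $\tau\subseteq\cA^2_\gamma(M)$ of type $t$, the matrix $(C_{c'}R_c)_{c',c}$ maps $\bigoplus_cI_{P_c}(\tau)$ to $\bigoplus_{c'}I_{\bar P_{c'}}(\tau)$. Its image is $J(\tau_\infty)\otimes D(t)$, with respect to suitable embeddings $J(\tau_\infty)\to I_{\bar P_{c'}}(\tau_\infty)$.
\end{proposition}

\begin{proof}
Fix $c$ and $c'$, and put $Q=\bar P_{c'}$. Let $N_i$ be the unipotent radical of $M^iP_c$, and put $Q_i=(Q\cap M^i)N_i$. Then $Q_0=P_c$ and $Q_r=Q$. By \eqref{eq:constantterm},
$$
C_{c'}R_c=\Res\mathcal M_{Q_r|Q_{r-1}}\circ\cdots\circ\Res\mathcal M_{Q_1|Q_0}.
$$
The operator $\mathcal M_{Q_{i+1}|Q_i}$ is taken along the line spanned by $\lambda_{M^i}-\lambda_{M^{i+1}}$, and it has at most a simple pole on the image of the preceding ones.

Each operator converges for large $s$. It is therefore the tensor product of an archimedean operator and an operator which depends only on $\tau_f$. Only roots of $\lien_{P_c}$ change sign, each at most once. By (F2) and Proposition \ref{prop:induced} (b), the archimedean factors are holomorphic at $0$, and their composite $\mathcal M_{Q|P_c,\infty}$ is non-zero. Testing on an archimedean vector outside its kernel, we see that the finite factors have at most simple poles on the relevant vectors. Thus
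$$
C_{c'}R_c=\mathcal M_{\bar P_{c'}|P_c,\infty}\otimes T_{c',c},
$$
where $T_{c',c}$ depends only on $t$.

Fix a positive $P\in\cP(M)$. The operators $a_c=\mathcal M_{P_c|P,\infty}$ and $b_{c'}=\mathcal M_{\bar P|\bar P_{c'},\infty}$ are isomorphisms, and
$$
b_{c'}\circ\mathcal M_{\bar P_{c'}|P_c,\infty}\circ a_c=u_{c',c}\cdot\mathcal M_{\bar P|P,\infty}.
$$
The non-zero scalar $u_{c',c}$ is a product of inverse Plancherel densities of $\tau_\infty$, taken over a set of walls which does not depend on $\tau_\infty$. The global functional equation $\mathcal M_{P'|P''}\mathcal M_{P''|P'}=1$ shows that these densities are determined by $\tau_f$. The image of $\mathcal M_{\bar P|P,\infty}$ is $J(\tau_\infty)$. So we may take for $D(t)$ the image of the matrix $(u_{c',c}T_{c',c})$.
\end{proof}

\subsection{The transition formula}

From now on $D(t)$ denotes the module of Proposition \ref{prop:independence} if $t$ is symmetric, and we put $D(t)=0$ otherwise. For $M=G$ we have $D(t)=\tau_f$.

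\begin{theorem}\label{thm:transition}
The modules $D(t)$ are semisimple and admissible. Furthermore:
\begin{itemize}
\item[(a)] For each cuspidal datum $\chi=(M,\tau)$ of type $t$,
$$
\cA^2_\chi\;\cong\;m_\cusp(\tau)\cdot J(\tau_\infty)\otimes D(t).
$$
\item[(b)] $D(t^\sigma)\cong D(t)^\sigma$ for each type $t$ and each $\sigma\in\Aut(\CC)$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\cA^2_\chi\neq0$. Then some $\psi\in\cA^2_\chi$ is not orthogonal to some iterated residue of $\tau$. By \eqref{eq:adjoint}, with $\gamma$ and $\gamma^h$ interchanged, the twist of $\tau$ by $-2\lambda_M$ is a cuspidal component of $\psi$. It is therefore conjugate to $\tau$, and $t$ is symmetric. So both statements hold for non-symmetric types, and we assume from now on that $t$ is symmetric.

Let $\cR(t)\subseteq\cA_E^2$ be the span of the iterated residues of all data of type $t$, cuspidal or not. By symmetry $\cR(t)=\cR(t^h)$. Let $C_t$ be the map $(C_c)_c$, followed by the projection of $\cA^2_\gamma(M)$ onto its $\tau_f$-isotypic part. By \eqref{eq:adjoint} the kernel of $C_t$ is the orthogonal complement of $\cR(t)$. With Proposition \ref{prop:independence} we obtain
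\begin{equation}\label{eq:image}
\cR(t)\;\cong\;C_t(\cA^2_E)\;=\;\bigoplus_{\tau\text{ of type }t}m_\disc(\tau)\cdot J(\tau_\infty)\otimes D(t).
\end{equation}
In particular $D(t)$ is semisimple. It is admissible by construction. Restricting \eqref{eq:image} to the residues of the cuspidal copies of $\tau$ gives (a).

For (b) put $q=q(t)$, and consider the map $r=(r^\gamma_{\bar P_c})_c$ in degree $q+\ell$. We intersect $r(\bar H^{q+\ell}_\disc(G,E))$ with
$$
\bigoplus_c\Ind_{\bar P_c}^G\bar H^q_\disc(M,E_{\bar P_c,\gamma}),
$$
and then project each $\bar H^q_\disc$ onto its $\tau_f\otimes\delta_{\bar P_c}^{1/2}$-isotypic part. Call the result $Y(t)$. By Theorem \ref{thm:nair} and \eqref{eq:qt}, $\sigma$ maps $Y(t)$ onto $Y(t^\sigma)$.

The map $r$ respects the decompositions along cuspidal data $\chi'$. So the intersection retains exactly the contributions of those $\chi'$ with $\cA^2_{\chi'}(M)\neq0$. Hence $Y(t)$ is the image of $H^{q+\ell}(C_t(\cA^2_E))$. It vanishes if $D(t)=0$.

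Assume $D(t)\neq0$. By \eqref{eq:image} all the modules $J(\tau_\infty)$ are unitary. Put
$$
U=\bigoplus_\tau m_\disc(\tau)\cdot H^{q+\ell}(J(\tau_\infty)),\qquad
U_c=\bigoplus_\tau m_\disc(\tau)\cdot H^{q+\ell}(I_{\bar P_c}(\tau_\infty)).
$$
Only the $\tau$ with $q(\tau_\infty)=q$ contribute. By Proposition \ref{prop:induced} (c), the space $U$ is non-zero and each map $j_c:U\to U_c$ is injective. By Lemma \ref{lem:injective} for $M$, the module induced from the isotypic part above is $U_c\otimes I_{\bar P_c}(\tau_f)$. Therefore
$$
Y(t)\;\cong\;U\otimes D(t),
$$
and the $c$-component of $Y(t)$ is $j_c(U)\otimes D_c$, where $D_c$ is the $c$-component of $D(t)$.

In particular $D(t)$ and $D(t^\sigma)$ vanish simultaneously. On $U_c\otimes I_{\bar P_c}(\tau_f)$, the map induced by $\sigma$ is a tensor product of $\sigma$-linear isomorphisms. Choosing $c$ with $D_c\neq0$, we see that $\dim U$ is the same for $t$ and for $t^\sigma$. Now $Y(t)^\sigma\cong Y(t^\sigma)$ implies (b).
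\end{proof}

\begin{corollary}\label{cor:reduction}
If $n_\disc$ is $\Aut(\CC)$-invariant for every Levi subgroup of $G$, including $G$, and every weight, then so is $n_\cusp$.
\end{corollary}

\begin{proof}
The stabilizer of $(M,\gamma)$ in $G(\QQ)$ is $M(\QQ)$. So part (a) of the theorem gives
$$
n_\disc^E(\pi_f)=n_\cusp^E(\pi_f)+\sum_{t}n_\cusp^{E_{Q,\gamma}}(\tau_f\otimes\delta_Q^{1/2})\cdot[D(t):\pi_f],
$$
where $t$ runs through the conjugacy classes of types with $M\neq G$. The sum is invariant by part (b) and induction on $\dim G$.
\end{proof}

\section{The Discrete Spectrum of Unitary Groups}\label{sec:unitary}

\subsection{Chern classes}

A complex representation of $K^0$ defines a vector bundle on the locally symmetric spaces of $G$. Its invariant Chern forms define classes in $H^\bullet(\lieg,K^0A_G;\CC)$, and these act on $H^\bullet_\disc(G,E)$.

\begin{lemma}\label{lem:chern}
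The isomorphisms of Theorem \ref{thm:nair} commute with the Chern classes.
\end{lemma}

\begin{proof}
Fix a neat level. Weighted cohomology is the hypercohomology of a complex of sheaves on the reductive Borel--Serre compactification $\hat X$. Hence the action of $H^\bullet(\hat X,\QQ)$ on it commutes with $\sigma$. Nair's comparison \cite{Na} is a quasi-isomorphism on $\hat X$ between this complex and a complex of weighted $L^2$ forms.

By Zucker \cite{Zu}, the bundle extends to $\hat X$. Moreover, each invariant Chern form differs from a controlled form representing the topological Chern class of the extension by the differential of a bounded form. Multiplication by bounded forms preserves the weighted $L^2$ conditions. So the invariant form acts as a class of $H^\bullet(\hat X,\QQ)$ does.
\end{proof}

Let $x_n\in\mathfrak{sl}_n$ be multiplication by $x$ on $\CC[x]/(x^n)$. For a finite set $\mathcal V$ and an integer $N$, consider
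$$
\lies=\bigoplus_{v\in\mathcal V}\lies_v,\qquad\lies_v=\bigoplus_{n=2}^N\mathfrak{sl}_n,\qquad e_{v,j}=(x_n^j)_n\in\lies_v\quad(j\geq1).
$$

\begin{lemma}\label{lem:rigidity}
Two finite-dimensional $\lies$-modules are isomorphic if there is a linear isomorphism $u$ between them which commutes with all $e_{v,j}$.
\end{lemma}

\begin{proof}
Complete $e_{v,1}$ to an $\mathfrak{sl}_2$-triple $(e_{v,1},h_v,f_v)$ in $\lies_v$. Since $u$ and $u^{-1}$ are killed by $e_{v,1}$, their weights for $h_v$ are non-negative. So the component $u_0$ of $u$ which has weight zero for all $h_v$ is invertible. It commutes with the homogeneous elements $e_{v,j}$. As a highest weight vector of weight zero, it also commutes with $f_v$.

The elements $f_v$ and $e_{v,j}$ generate a subalgebra of $\lies_v$ which maps onto each $\mathfrak{sl}_n$, because the $x_n^j$ are the highest weight vectors in $\mathfrak{sl}_n$ for the principal $\mathfrak{sl}_2$. The factors of $\lies_v$ are simple and pairwise non-isomorphic, so this subalgebra is $\lies_v$. Hence $u_0$ is $\lies$-linear.
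\end{proof}

\subsection{Counting representations}

\begin{proposition}\label{prop:unitary}
Assume that $G(\RR)$ is a direct product of groups $\U(p,q)$, $\GL_n(\RR)$, $\GL_n(\HH)$ and connected complex groups. Then $n_\disc$ is $\Aut(\CC)$-invariant.
\end{proposition}

\begin{proof}
By \cite[Theorems 3.3 and 5.5]{VZ}, the cohomology of a module $A_\lieq$ is a shift of the cohomology of the compact dual of $L$. Invariant forms act on it through restriction to $L$.

Consider first a factor which is not of the form $\U(p,q)$. The compact duals in question are products of compact groups and of at most one space $\U(m)/\SO(m)$ or $\U(2m)/\Sp(m)$. It follows that the total dimension of the $(\lieg,K^0)$-cohomology is the same for all irreducible unitary cohomological modules. It is $2^n$ for a complex group of rank $n$ and for $\GL_n(\HH)$, and $2^{[n/2]+1}$ for $\GL_n(\RR)$. In the last case one has to note that a module with $m=0$ restricts to a sum of two modules $A_\lieq$.

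Let $\mathcal V$ be the set of factors $\U(p_v,q_v)$. At such a factor $L=\prod_i\U(p_i,n_i-p_i)$, and the compact dual is a product of Grassmannians. The bundle attached to the standard representation of $\U(p_v)\subseteq K$, or to its dual, restricts to the sum of the dual tautological bundles. Multiplication by the Vandermonde determinant identifies the cohomology of the Grassmannian of $p$-planes in $\CC^n$ with $\bigwedge^p\CC[x]/(x^n)$. Under this identification the $j$-th power sum of the Chern roots acts as $x_n^j\in\mathfrak{sl}_n$.

Thus $W=\Hom_{G(\Adeles_f)}(\pi_f,H^\bullet_\disc(G,E))$ carries the structure of an $\lies$-module, in which each $e_{v,j}$ acts as an integral polynomial in the Chern classes. Its class in the representation ring of $\lies$ is
$$
[W]=d\cdot\sum_{\pi_\infty}m_\disc(\pi_\infty\otimes\pi_f)\prod_{v\in\mathcal V}\prod_i\Bigl[\bigwedge\nolimits^{p_{v,i}}\CC^{n_{v,i}}\Bigr],
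$$
where $d>0$ depends only on $G$. The representation ring is the polynomial ring on the fundamental representations. The homomorphism which sends each of them to $1$ maps $[W]$ to $d\cdot n^E_\disc(\pi_f)$.

Let $W'$ be the analogous module for $\pi_f^\sigma$ and $E^\sigma$. By Lemmas \ref{lem:chern} and \ref{lem:rigidity} we have $W'\cong W^\sigma$. As $\lies$ is split over $\QQ$, we also have $W^\sigma\cong W$, and the claim follows.
\end{proof}

\section{The Discrete Spectrum of Orthogonal and Symplectic Groups}\label{sec:orthogonal}

In this section $G$ is $\Sp_{2n}$ or $\SO(V)$ with $\dim V=2n+1$, over a number field $F$. We regard $\SO(V)$ as a pure inner twist of the split group. Transfer factors are normalized by this twist and by the standard Whittaker datum, whose additive character factors through the trace to $\QQ$.

\subsection{The stable multiplicity formula}

The elliptic endoscopic groups $H=H_1\times H_2$ of $G$ are the groups $\Sp_{2a}\times\SO_{2b}^\eta$, with $\eta^2=1$, respectively $\SO_{2a+1}\times\SO_{2b+1}$. At regular infinitesimal character, neither proper Levi subgroups nor non-discrete parameters contribute to the discrete part of the trace formula. Hence the stabilization and \cite[Theorem 4.1.2]{Ar} give (cf.\ \cite[\S4]{Ta})
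\begin{equation}\label{eq:stable}
\tr(f\mid\cA^2_E)=\sum_{H}\sum_{\psi}a(H,\psi)\,\varepsilon_\psi(s_\psi)\prod_vf_v^H(\psi_v).
\end{equation}
Here $\psi=(\psi_1,\psi_2)$ runs through the discrete parameters of $H$ whose image in the dual group of $G$ has the infinitesimal character of $E^\vee$. Each $\psi_k$ is a formal sum of terms $\mu_i[d_i]$, where $\mu_i$ is a self-dual cuspidal representation of $\GL_{N_i}$. The rational number $a(H,\psi)$ depends only on $H$ and the integers $N_i,d_i$. The sign $\varepsilon_\psi(s_\psi)$ is a product, determined by the same integers, of root numbers $\varepsilon(\frac12,\mu_i\times\mu_j)$ of symplectic type.

For each $i$, one of $\mu_i$ and $\mu_i\otimes|\det|^{1/2}$ is regular algebraic. We conjugate that one by $\sigma$, using \cite[Th\'eor\`eme 3.13]{Cl}, and undo the twist. This defines a self-dual cuspidal representation ${}^\sigma\!\mu_i$. Its weights at an embedding $\iota:F\to\CC$ are those of $\mu_i$ at $\sigma^{-1}\iota$. It is symplectic if and only if $\mu_i$ is. If $F$ has a real place, this can be read off from the weights, and in general it is proved in \cite{GR}. We obtain a parameter ${}^\sigma\psi$ for $H$ and $E^\sigma$.

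By Clozel's purity lemma the archimedean components of $\mu_i$ are tempered. Together with self-duality, this shows that the weights at $\iota$ and at $\bar\iota$ agree. Therefore every sign $\kappa(\iota)$ which is a function of the weights at $\iota$ satisfies
\begin{equation}\label{eq:parity}
\prod_{\iota\text{ real}}\kappa(\iota)=\prod_{\iota:F\to\CC}\kappa(\iota).
\end{equation}
The right hand side is unchanged when the embeddings are permuted.

The sign $\varepsilon_\psi(s_\psi)$ is Galois invariant; see \cite[Th\'eor\`eme D]{CKT}. Indeed, local root numbers of symplectic type are invariant at the finite places by the Galois equivariance of local constants. At the complex places they depend only on the dimension, and the real places are covered by \eqref{eq:parity}.

\subsection{The finite places}

\begin{lemma}\label{lem:finite}
Let $v$ be a finite place. Assume that $H$ is split, or that $\sigma$ fixes all roots of unity. Then
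$$
\sigma\left(f_v^H(\psi_v)\right)=(\sigma f_v)^H({}^\sigma\psi_v).
$$
\end{lemma}

\begin{proof}
We use Haar measures for which compact open subgroups have rational volume. Then regular orbital integrals commute with $\sigma$. Put $\omega=\sigma(|\cdot|^{1/2})/|\cdot|^{1/2}$, an unramified character of order at most two.

By \cite[Corollary 2.1.2 and Theorem 2.2.1]{Ar}, the stable distribution attached to $\psi_{k,v}$ is characterized by twisted transfer. It corresponds to the twisted character of the self-dual representation $\pi_{\psi_k}$ of a general linear group, in the Whittaker normalization. By the definition of ${}^\sigma\psi$, the representation attached to ${}^\sigma\psi_{k,v}$ is $\pi_{\psi_k}^\sigma\otimes\omega(\det)$ if $H_k$ is even orthogonal, and $\pi_{\psi_k}^\sigma$ otherwise. Conjugation by $\sigma$ respects standard modules, since the ordering of linked segments is an algebraic condition.

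All transfer factors and additive characters involved take values in the maximal cyclotomic extension of $\QQ$. This settles the case that $\sigma$ fixes all roots of unity.

Now let $H$ be split. Conjugation rescales the additive character. This changes the Whittaker normalization by a value of the central character of $\pi_{\psi_k}$, which is trivial. By Waldspurger's formulas \cite{Wa}, each transfer factor is a sign times the quotient $\Delta_{IV}$ of Weyl discriminants. It remains to examine these quotients.

For the pair $(G,H)$, let $x_i^{\pm1}$ and $y_j^{\pm1}$ be the eigenvalues in the two factors of $H$. Then $\Delta_{IV}$ is the absolute value of
$$
\prod_{i,j}\left(x_i+x_i^{-1}-y_j-y_j^{-1}\right),
$$
multiplied in the symplectic case by $\prod_j(y_j-y_j^{-1})$. Both products lie in $F_v$, the second because $H_2$ is split. So $\Delta_{IV}$ is rational.

For twisted transfer to an odd orthogonal or symplectic group we have $\Delta_{IV}=1$. For an even orthogonal group, view an element $\delta$ of the twisted space as a bilinear form. Then $\Delta_{IV}^2=|\det(\delta+{}^t\delta)/\det\delta|$. If $\delta$ has a norm with eigenvalues $y_j^{\pm1}$ in the split group, then
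$$
\det(\delta+{}^t\delta)\det(\delta-{}^t\delta)=\pm(\det\delta)^2\prod_j(y_j-y_j^{-1})^2,
$$
and $\det(\delta-{}^t\delta)$ is the square of a Pfaffian. So $|\det\delta|^{1/2}\Delta_{IV}$ is rational. Thus $\sigma$ multiplies the transfer factor by $\omega(\det\delta)$, which is exactly the twist found above.
\end{proof}

\subsection{The archimedean places}

At an archimedean place, $f_v\mapsto f_v^H(\psi_v)$ is a finite linear combination of irreducible characters. Let $c_v(\psi)$ be the sum of its coefficients.

At a complex place it is the character of one irreducible module, induced from a unitary character \cite{MR}. So $c_v(\psi)=1$.

Let $v$ be real. The image of $\psi_v$ is a sum of blocks $I_b[n_b]$, where $I_b$ is irreducible of dimension two, and of at most one block $\epsilon[n_0]$, where $\epsilon$ is a character. Each term $\mu_i[d_i]$ contributes $[N_i/2]$ blocks with $n_b=d_i$. Let $s$ be the semisimple element defining $H$, and let $\eta_b=\pm1$ be the value of $ss_\psi$ on the block $b$. By \cite{AJ,AMR}, in the normalization of \cite[\S3.2]{Ta},
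$$
f_v^H(\psi_v)=e(G_v)\,\kappa(v)\sum_{p}\Bigl(\prod_b\eta_b^{p_b}\Bigr)\tr\pi_p(f_v).
$$
Here $e(G_v)$ is the Kottwitz sign. The member $\pi_p$ of the Adams--Johnson packet has a Levi subgroup with the factors $\U(p_b,n_b-p_b)$.

In the symplectic case all tuples with $0\leq p_b\leq n_b$ occur, and the block $b=0$ contributes no sign. In the orthogonal case there is a further index $0\leq p_0\leq n_0/2$, and $2\sum p_b$ is the even entry in the signature of $V_v$.

The sign $\kappa(v)$ is the value of the same product at the base point given by the Whittaker datum. It depends only on the $n_b$, the $\eta_b$ and the order of the weights of the blocks. Apart from $\kappa(v)$, the number $c_v(\psi)$ depends only on $G_v$, $H$ and the integers $N_i,d_i$. So \eqref{eq:parity} gives
\begin{equation}\label{eq:archimedean}
\prod_{v\mid\infty}c_v({}^\sigma\psi)=\prod_{v\mid\infty}c_v(\psi).
\end{equation}

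\begin{proposition}\label{prop:orthogonal}
For the groups of this section, $n_\disc$ is $\Aut(\CC)$-invariant. If $\sigma$ is as in Theorem \ref{thm:B}, then for every cohomological $\pi_\infty$,
$$
m_\disc(\pi_\infty\otimes\pi_f^\sigma)=m_\disc(\pi_\infty\otimes\pi_f).
$$
\end{proposition}

\begin{proof}
For the first statement we may assume that $F$ has a real place, by Proposition \ref{prop:unitary}. We compare the coefficients of the archimedean characters in \eqref{eq:stable} and add them up. This gives
$$
\sum_{\pi_f}n^E_\disc(\pi_f)\tr\pi_f(f)=\sum_{H,\psi}a(H,\psi)\,\varepsilon_\psi(s_\psi)\prod_{v\mid\infty}c_v(\psi)\prod_{v\nmid\infty}f_v^H(\psi_v).
$$

Only split groups $H$ contribute. In the orthogonal case all $H$ are split. In the symplectic case $c_v(\psi)=\pm\prod_b(1+\eta_b+\cdots+\eta_b^{n_b})$ at a real place. This vanishes if $\psi_2$ contains a term with $d_i$ odd. Otherwise all $\mu_i$ in $\psi_2$ are symplectic, and $\eta=1$.

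Now we apply $\sigma$. By Lemma \ref{lem:finite} and \eqref{eq:archimedean}, the right hand side becomes the corresponding expression for $E^\sigma$ and $\sigma f$. The first statement follows from the linear independence of characters.

If $\sigma$ is as in Theorem \ref{thm:B}, then $\mu_i$ and ${}^\sigma\!\mu_i$ have the same weights at every embedding and the same central character. Hence ${}^\sigma\psi_v=\psi_v$ at all archimedean places. Lemma \ref{lem:finite} applies to every $H$, so the argument works for each $\pi_\infty$ separately.
\end{proof}

\section{Applications to Cusp Forms}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In case (i), Proposition \ref{prop:unitary} applies to every Levi subgroup of $G$. In cases (ii) and (iii), a Levi subgroup is a product of general linear groups and a group of the same kind as $G$. The numbers $n_\disc$ are multiplicative in products, so they are invariant by Propositions \ref{prop:unitary} and \ref{prop:orthogonal}. Corollary \ref{cor:reduction} concludes the proof.
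\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The analogous statement holds for $\GL_m$ by \cite[Th\'eor\`eme 3.13]{Cl}. Indeed, the archimedean component of a cohomological cuspidal representation of $\GL_m$ is determined by its weights and by the archimedean part of its central character. Both are preserved when $\sigma$ is trivial on the normal closure of $F$. By induction on $n$, the statement therefore holds for all proper Levi subgroups of $G$.

By Theorem \ref{thm:transition} (a),
$$
m_\cusp(\pi_\infty\otimes\pi_f)=m_\disc(\pi_\infty\otimes\pi_f)-\sum_{(M,\tau)}m_\cusp(\tau)\cdot[D(t):\pi_f],
$$
where the sum runs through the classes of data with $M\neq G$ and $J(\tau_\infty)\cong\pi_\infty$. Both terms on the right are unchanged when $\pi_f$ is replaced by $\pi_f^\sigma$, the first by Proposition \ref{prop:orthogonal} and the second by Theorem \ref{thm:transition} (b).
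\end{proof}

\begin{remark}\label{rmk:conjecture}
The conjectures of \cite[\S8.4]{Ja} concern the twist $\pi_\infty^\sigma\otimes\pi_f^\sigma$, where $\pi_\infty^\sigma$ is defined by means of a rational model of $K$. Let $G=\SO(V)$ over $\QQ$, with $\dim V$ odd. The $K(\CC)$-conjugacy class of a $\theta$-stable parabolic subalgebra is determined by the dimensions of the $\theta$-eigenspaces in its isotropic flag. It is therefore fixed by $\sigma$, and so are $E$ and the sign character. Since cohomological induction commutes with $\sigma$ \cite[\S2.3]{Ja}, we have $\pi_\infty^\sigma\cong\pi_\infty$. Hence Theorem \ref{thm:B} proves both conjectures for these groups.
\end{remark}

\end{document}
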